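\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{latexsym,amssymb,amsmath,amsfonts}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\Sym{\mathbb{S}}
\def\Lc{{\cal L}}
\def\Mc{{\cal M}}
\def\Pc{{\cal P}}
\def\Sc{{\cal S}}
\def\Uc{{\cal U}}
\def\eps{\varepsilon}
\def\om{\omega}
\def\wt{\langle\omega\rangle}
\def\tr{\mathrm{tr}}
\def\trans{^{\scriptscriptstyle\intercal}}
\def\ep{\hbox{ }\hfill$\Box$\par\medskip}
\def\pf{\noindent\textbf{Proof.} }
\newcommand{\step}[2]{\par\smallskip\noindent\textbf{Step #1.} \emph{#2}}
\allowdisplaybreaks

\begin{document}

\title{\normalsize\textbf{STRONG-VISCOSITY SOLUTIONS: FULLY NONLINEAR\\ PATH-DEPENDENT PDEs AND DENSITY OF STRICT SOLUTIONS}}
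\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A strong-viscosity solution, in the sense of Cosso and Russo, is a limit of strict (classical) solutions to perturbed equations. We prove existence and uniqueness of such a solution for fully nonlinear path-dependent PDEs, assuming neither convexity nor nondegeneracy. The result covers Isaacs equations whose drift and diffusion are Lipschitz for the supremum norm. If the equation is semilinear or uniformly parabolic, it need not be perturbed: for every $\eps>0$ it has a strict solution within $\eps$ of the strong-viscosity solution, uniformly on the whole path space. In general a vanishing viscosity term suffices, and an example shows that it cannot be omitted. We also prove a comparison principle for semicontinuous Crandall--Lions sub and supersolutions, and deduce that the two notions of solution coincide.
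\end{abstract}

\section{Introduction}

Non-Markovian backward stochastic differential equations, control problems and differential games lead to path-dependent PDEs of the form
\begin{equation}\label{PPDE}
\begin{cases}
\partial_t\Uc+G(t,\om,\Uc,D\Uc,D^2\Uc)=0,\qquad t<T,\\
\Uc(T,\om)=H(\om),
\end{cases}
\end{equation}
where $\om$ is a continuous path and $\partial_t$, $D$ are the horizontal and vertical derivatives of \cite{Dup,CF}. Even the path-dependent heat equation may fail to have a strict, that is classical, solution. Cosso and Russo \cite{CR19} therefore proposed to call \emph{strong-viscosity solution} a limit of strict solutions to perturbed equations. They considered one-dimensional semilinear equations,
\begin{equation}\label{semi}
G(t,\om,y,p,X)=b(t,\om)\cdot p+\tfrac12\tr\big(\sigma\sigma\trans(t,\om)X\big)+F\big(t,\om,y,\sigma\trans(t,\om)p\big),
\end{equation}
and proved uniqueness by a Feynman--Kac formula. They obtained existence when suitable cylindrical approximations of the coefficients are given \cite[Theorems 3.12 and 3.14]{CR19}, and for general continuous coefficients when $F$ does not depend on its last two arguments, so that the equation is linear \cite[Theorem 3.16]{CR19}.

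Fully nonlinear equations have been studied by means of other notions of solution. In \cite{ETZ,RTZ} tangency is expressed through nonlinear expectations. The pointwise definition of Crandall and Lions was treated in \cite{CR22} for the heat equation, in \cite{CGRR} for Bellman equations with a smooth cylindrical diffusion coefficient, and by Zhou \cite{Zhou} for Bellman equations with Lipschitz coefficients. Tang and Zhou \cite{TZ} extended the latter work to general operators, including those of Isaacs. The uniqueness statements of \cite{Zhou,TZ} hold in classes of functionals subject to a priori conditions beyond growth, and the lack of a comparison principle for discontinuous solutions is pointed out in \cite{Cri}. Closest in spirit to \cite{CR19} is the work of Bouchard, Loeper and Tan \cite{BLT}. There the approximating functionals are viscosity solutions of finite-dimensional equations, and consistency with strict solutions is proved when $d\le2$ or $G$ is concave or convex in the Hessian.

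Such restrictions arise because smooth path-dependent functionals are usually built from classical solutions in finite dimension. Without convexity these may not exist, even for uniformly elliptic equations \cite{NV}. The finite-dimensional substitutes include solutions of nonlocal equations \cite{CS} and sub and supersolutions with locally bounded second derivatives \cite{Kry}.

Our purpose is to show that this obstruction disappears on the path space. The main result, Theorem \ref{T:main}, has three parts.
\begin{itemize}
\item Equation \eqref{PPDE} has a unique strong-viscosity solution, in any dimension and without convexity or nondegeneracy. It is also the unique Crandall--Lions solution.
\item If $G$ is semilinear (possibly degenerate) or uniformly parabolic (possibly nonconvex), this solution is a \emph{uniform} limit of strict solutions of the \emph{same} equation. Only the terminal condition is perturbed.
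\item In all cases it is a limit of strict solutions of the equations with operators $G+\frac1n\tr X$.
\end{itemize}
For \eqref{semi}, the second assertion removes the linearity assumption from \cite[Theorem 3.16]{CR19} and strengthens its conclusion. We use no regularity theory for parabolic equations. We stress that our strict solutions depend on the past even if the data are Markovian, and that we obtain no bounds on their derivatives.

Section \ref{S:setting} contains the definitions and the main theorem. Section \ref{S:uniq} deals with uniqueness. From \cite{CR22,Zhou} we take the use of a smooth substitute for the supremum norm and of the Borwein--Preiss principle \cite{BP}, and from \cite{Zhou} the reduction to finite dimension by maximizing over paths with a given endpoint. We add penalizations which are limits of smooth supersolutions and have compact sublevel sets. They give comparison for semicontinuous functionals (Theorem \ref{T:comp}) and make the half-relaxed limits of \cite{BaP} available.

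Section \ref{S:exist} deals with existence. We show that the minimum of two smooth supersolutions can be smoothed without convexity, and we run Perron's method among smooth functionals. The idea that an infimum of regular supersolutions is a subsolution is borrowed from \cite{BS,ETZ}. We then use the memory of the functionals twice: to make the approximation uniform, and to interpolate between a supersolution and a subsolution, by an ordinary differential equation along the path, so that the PDE holds exactly. Auxiliary constructions are collected in the Appendix.

\section{Strong-viscosity solutions in the fully nonlinear case}\label{S:setting}

\subsection{Notations and functional derivatives}

Fix $T>0$, $d\ge1$ and $r\ge0$, the length of the initial history. Let $\Sym^d$ be the space of symmetric $d\times d$ matrices; $|\cdot|$ is the Euclidean or Frobenius norm. For $\om\colon[-r,T]\to\R^d$ we put
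\[
\|\om\|_s=\sup_{[-r,s]}|\om|\quad(=0\text{ if }s<-r),\qquad \|\om\|=\|\om\|_T,\qquad \wt=1+\|\om\|.
\]
Let $\hat\Lambda$ be the set of pairs $z=(t,\om)$ with $t\in[0,T]$, $\om$ c\`adl\`ag and $\om=\om(\cdot\wedge t)$, endowed with the distance $|t-t'|+\|\om-\om'\|$. The subset $\Lambda$ of pairs with $\om$ continuous is complete and separable. We write $\hat\Lambda_I$, $\Lambda_I$ when $t$ is restricted to an interval $I$. A functional has \emph{polynomial growth} if its absolute value is at most $C\wt^k$ for some $C,k$.

The horizontal derivative $\partial_t\varphi(t,\om)$ is the right derivative of $h\mapsto\varphi(t+h,\om)$ at $0$; at $t=T$ it is understood as a continuous extension. The vertical derivatives $D^k\varphi(t,\om)$ are the derivatives of $x\mapsto\varphi(t,\om+x1_{[t,T]})$ at $0$. We use two classes of smooth functionals.
\begin{itemize}
\item $C^{1,2}(I)$ is the set of $\varphi\colon\hat\Lambda_I\to\R$ such that $\varphi,\partial_t\varphi,D\varphi,D^2\varphi$ exist and are continuous.
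\item $\Sc$ is the set of $\varphi\colon\hat\Lambda\to\R$ such that, for all $k\ge0$, $D^k\varphi$ and $\partial_tD^k\varphi$ exist, are continuous, and are bounded on bounded sets.
\end{itemize}
The class $\Sc$ is stable under vertical differentiation and under composition with smooth functions of several variables. Equations and inequalities between functionals are meant on $\Lambda$, unless otherwise stated.

We recall the functional It\^o formula in the form of \cite[Section 2]{CR22}: if $\varphi\in C^{1,2}([t,T'])$, and $X$ is a continuous process which is deterministic up to time $t$ and a semimartingale afterwards, then on $[t,T']$
\[
d\varphi(s,X_{\cdot\wedge s})=\partial_t\varphi\,ds+D\varphi\cdot dX_s+\tfrac12\tr\big(D^2\varphi\,d[X]_s\big).
\]

\begin{Lemma}\label{L:max}
If $\varphi\in C^{1,2}([t,T[)$ has a local maximum relative to $\Lambda_{[t,T[}$ at $z=(t,\om)$, then $\partial_t\varphi(z)\le0$, $D\varphi(z)=0$ and $D^2\varphi(z)\le0$.
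\end{Lemma}
\pf Continue $\om$ by $X_s=\om(t)+b(s-t)+\sigma(B_s-B_t)$, where $b,\sigma\in\R^d$ and $B$ is a real Brownian motion. Apply It\^o's formula up to the minimum of $t+h$ and the exit time from a small ball. Taking expectations, dividing by $h$ and letting $h\to0$ gives $\partial_t\varphi+b\cdot D\varphi+\frac12D^2\varphi\,\sigma\cdot\sigma\le0$ at $z$. As $b,\sigma$ are arbitrary, the lemma follows.\ep

In particular, the derivatives of a functional at a point of $\Lambda$ depend only on its values at nearby points of $\Lambda$. The next lemma is proved in Appendix \ref{A:smooth}.

\begin{Lemma}\label{L:tools}
\textup{(i)} For $\eps>0$ there is a smooth function $M_\eps(x,B)$ on $\R^d\times[0,\infty[$, equal to $3(\eps+|x|^2)$ when $B\le2(\eps+|x|^2)$, with
\[
|\partial_BM_\eps|\le1,\qquad|D_xM_\eps|\le c|x|,\qquad|D_x^2M_\eps|\le c,\qquad c=c(d),
\]
such that $\psi_\eps(t,\om):=M_\eps(\om(t),\|\om\|^2)$ belongs to $\Sc$ and satisfies
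\[
\partial_t\psi_\eps=0,\qquad D^k\psi_\eps=D_x^kM_\eps(\om(t),\|\om\|^2),\qquad \max(3\eps,\|\om\|^2)\le\psi_\eps\le3\eps+4\|\om\|^2 .
\]
\textup{(ii)} Given a ball of $\hat\Lambda$ centered at $z\in\Lambda$, there is $\chi\in\Sc$ with values in $[0,1]$, supported in the ball and equal to $1$ near $z$. We call it a \textbf{bump} at $z$.

\noindent\textup{(iii)} For $z\in\Lambda$ there is $\rho\in\Sc$, $\rho\ge0$, vanishing at $z$ with its derivatives, and having a positive infimum outside every neighborhood of $z$. We call it a \textbf{gauge} at $z$.

\noindent\textup{(iv)} Given an open cover of $\Lambda$, there are $p_k\in\Sc$, $k\ge1$, nonnegative and with bounded supports, such that $\sum_kp_k=1$ on $\Lambda$, each set $\Lambda\cap\{p_k\ne0\}$ lies in a member of the cover, and each point of $\Lambda$ has a neighborhood in $\hat\Lambda$ on which all but finitely many $p_k$ vanish.

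\noindent\textup{(v)} If $u\colon\Lambda\to\R$ coincides near each point of $\Lambda$ with some element of $\Sc$, then $u$ is the restriction of an element of $C^{1,2}([0,T])$.
\end{Lemma}

\subsection{Fully nonlinear parabolic path-dependent PDEs}

We make two assumptions on $G\colon\Lambda\times\R\times\R^d\times\Sym^d\to\R$ and $H\colon C([-r,T];\R^d)\to\R$. A \emph{modulus} is a nondecreasing function $\varpi\ge0$ with $\varpi(0+)=0$.

\medskip
\noindent\textbf{(A1)}\quad $G$ and $H$ are continuous, $G$ is nondecreasing in $X$, and for some $L,m\ge1$
\begin{align*}
|G(z,y,p,X)-G(z,y',p',X')|&\le L\big(|y-y'|+\wt|p-p'|+\wt^2|X-X'|\big),\\
|G(z,0,0,0)|+|H(\om)|&\le L\wt^m .
\end{align*}

\noindent\textbf{(A2)}\quad One of the following two conditions holds.
\begin{itemize}
\item[(a)] For every compact $K\subset\Lambda$ and $N>0$ there is a modulus $\varpi$ such that
\[
G(t,\om,y,p,X)-G(t,\om',y,p,Y)\le\varpi(\beta\delta^2+\delta),\qquad\delta:=\|\om-\om'\|,
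\]
whenever $\beta\ge1$ and
\begin{equation}\label{config}
\begin{gathered}
(t,\om),(t,\om')\in K,\qquad|y|\le N,\qquad|p|\le\beta\delta,\qquad|X|,|Y|\le\beta,\\
X\xi\cdot\xi-Y\xi'\cdot\xi'\le\beta|\xi-\xi'|^2\quad\text{for all }\xi,\xi'\in\R^d .
\end{gathered}
\end{equation}
\item[(b)] $G=\inf_i\sup_jG^{ij}$ or $G=\sup_i\inf_jG^{ij}$, over arbitrary index sets, where $G^{ij}$ has the form \eqref{semi} with coefficients $b^{ij},\sigma^{ij},F^{ij}$, the matrices $\sigma^{ij}$ being $d\times d'$. These families are equicontinuous at every point. Moreover $b^{ij}(t,\cdot)$ and $\sigma^{ij}(t,\cdot)$ are $L$-Lipschitz for $\|\cdot\|$ and bounded by $L$ at $\om=0$, the function $F^{ij}(z,\cdot,\cdot)$ is $L$-Lipschitz, and $|F^{ij}(z,0,0)|\le L\wt^m$.
\end{itemize}

Condition (a) is a form of the structure condition of \cite{CIL}, required on compact sets of paths only. In (b) no modulus of continuity of $F^{ij}$ in the path is prescribed. We call $G$ \emph{semilinear} if (b) holds with a single pair $(i,j)$. We call $G$ \emph{uniformly parabolic} if on every bounded subset of $\Lambda$ there is $\lambda>0$ with
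\[
G(z,y,p,X+Y)\ge G(z,y,p,X)+\lambda\,\tr Y\qquad\text{for all }y,p,X\text{ and }Y\ge0 .
\]

We write
\[
\Lc\varphi=\partial_t\varphi+G(\cdot,\varphi,D\varphi,D^2\varphi),\qquad
\Mc w=\partial_tw+L\big(|w|+\wt|Dw|+\wt^2|D^2w|\big).
\]
The operator $\Mc$ is sublinear, and (A1) gives
\begin{equation}\label{LM}
\Lc(\varphi+w)\le\Lc\varphi+\Mc w .
\end{equation}
By Lemma \ref{L:tools}(i), for $k\ge1$ and $\mu=\mu(k)$ large, $\Phi_k:=Le^{\mu(T-t)}(4\psi_1)^{k/2}\in\Sc$ satisfies
\begin{equation}\label{Phi}
L\wt^k\le\Phi_k\le C_k\wt^k,\qquad\Mc\Phi_k\le-\Phi_k .
\end{equation}
We set $\Phi=\Phi_m$, so that $\Lc\Phi\le0\le\Lc(-\Phi)$ and $|H|\le\Phi(T,\cdot)$. Changing the sign of the unknown replaces $(G,H)$ by $(\check G,-H)$, where $\check G(z,y,p,X)=-G(z,-y,-p,-X)$. For each notion of subsolution below, $v$ is called a \emph{supersolution} if $-v$ is a subsolution for $(\check G,-H)$.

\subsection{Definitions and main result}

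\begin{Definition}
A continuous $\Uc\colon\Lambda\to\R$ of polynomial growth is a \textbf{strict solution} (resp.\ \textbf{strict subsolution}) to \eqref{PPDE} if on $\Lambda_{[0,T[}$ it is the restriction of an element of $C^{1,2}([0,T[)$ with $\Lc\Uc=0$ (resp.\ $\ge0$), and $\Uc(T,\cdot)=H$ (resp.\ $\le H$).
\end{Definition}

\begin{Definition}\label{D:SV}
A map $\Uc\colon\Lambda\to\R$ is a \textbf{strong-viscosity solution} (resp.\ \textbf{subsolution}) to \eqref{PPDE} if there is a sequence $(\Uc_n,G_n,H_n)_n$ such that:
\begin{itemize}
\item[\textup{(i)}] $(G_n,H_n)$ satisfies \textup{(A1)} and $|\Uc_n|\le C\wt^k$, with constants independent of $n$;
\item[\textup{(ii)}] $\Uc_n$ is a strict solution (resp.\ subsolution) to \eqref{PPDE} with data $(G_n,H_n)$;
\item[\textup{(iii)}] $(\Uc_n,G_n,H_n)\to(\Uc,G,H)$ uniformly on compact sets.
\end{itemize}
\end{Definition}

\begin{Definition}\label{D:CL}
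An upper semicontinuous $u\colon\Lambda\to\R$ of polynomial growth is a \textbf{viscosity subsolution} of $\Lc u=0$ if
\[
\partial_t\varphi(z)+G\big(z,u(z),D\varphi(z),D^2\varphi(z)\big)\ge0
\]
whenever $z=(t,\om)$, $t<T$, $\varphi\in C^{1,2}([t,T[)$, and $u-\varphi$ has a local maximum at $z$ relative to $\Lambda_{[t,T[}$. It is a viscosity subsolution to \eqref{PPDE} if moreover $u(T,\cdot)\le H$. A \textbf{viscosity solution} is both a subsolution and a supersolution.
\end{Definition}

It is equivalent to use only global maxima over $\Lambda_{[t,T]}$, and test functionals which have polynomial growth together with their derivatives. Indeed, if $\varphi(z)=u(z)$, one can replace $\varphi$ by $\chi\varphi+(1-\chi)C\Phi_k$, with $\chi$ a bump at $z$ of small support and $C,k$ large.

\begin{Theorem}\label{T:main}
Suppose that \textup{(A1)} and \textup{(A2)} hold.
\begin{itemize}
\item[\textup{(i)}] Equation \eqref{PPDE} has a unique strong-viscosity solution $\Uc$. It is also the unique viscosity solution.
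\item[\textup{(ii)}] If $G$ is semilinear or uniformly parabolic, then for every $\eps>0$ there is $\Uc_\eps\in C^{1,2}([0,T])$ such that
\[
\Lc\Uc_\eps=0\quad\text{on }\Lambda,\qquad\sup_\Lambda|\Uc_\eps-\Uc|\le\eps .
\]
\item[\textup{(iii)}] In general, there are $\Uc_n\in C^{1,2}([0,T])$, of polynomial growth uniformly in $n$ and converging to $\Uc$ uniformly on compact sets, such that
\[
\Lc\Uc_n+\tfrac1n\tr D^2\Uc_n=0\quad\text{on }\Lambda,\qquad\sup|\Uc_n(T,\cdot)-H|\le\tfrac1n .
\]
\end{itemize}
\end{Theorem}

The proof is completed in Section \ref{SS:proof}.

\begin{Remark}{\rm
The paper \cite{CR19} is written in terms of the window $\om(t+\cdot)|_{[-T,0]}$, and notes that its results carry over to Dupire's formalism. We use the latter, as do \cite{CR22,CGRR,Zhou,BLT}. Our $\partial_t$ stands for the sum $\partial_t+D^H$ of \cite{CR19}, and we make no claim on the two terms separately. The choice $r=0$ corresponds to hypothesis (d) of \cite[Theorem 3.16]{CR19}, while $r=T$ admits coefficients depending on the whole window. As in that theorem, our coefficients are continuous in time. Accordingly, the convergence in Definition \ref{D:SV}(iii) is slightly stronger than in \cite{CR19}, where it is only pointwise in $t$.\ep}
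\end{Remark}

\section{Stability and comparison}\label{S:uniq}

Throughout this section (A1) holds.

\subsection{Barriers and stability}

\begin{Definition}\label{D:barrier}
Let $R>0$. An \textbf{$R$-barrier} is the limit $W\colon\Lambda\to[0,\infty]$ of a nondecreasing sequence of nonnegative $W_n\in\Sc$ such that $\Mc W_n\le0$ on $\{\|\om\|\le R\}$, and such that every sequence $z_n\in\Lambda\cap\{\|\om\|\le R\}$ with $\sup_nW_n(z_n)<\infty$ is relatively compact.
\end{Definition}

A barrier is lower semicontinuous, and the sets $\{W\le C,\ \|\om\|\le R\}$ are compact. If $z_n\to z$, then $\liminf W_n(z_n)\ge W(z)$, and likewise along subsequences. For $\delta>0$ and $\delta'\ge0$, the functional $\delta W+\delta'\Phi_k$ is again an $R$-barrier. The next two lemmas are proved in Appendices \ref{A:barrier} and \ref{A:var}.

\begin{Lemma}\label{L:barrier}
For every $R>0$ and $z\in\Lambda$ there is an $R$-barrier which is finite at $z$.
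\end{Lemma}

\begin{Lemma}\label{L:var}
Let $\Psi\colon\Lambda\to[-\infty,\infty[$ be upper semicontinuous with finite supremum, and let $\eps>0$. There are $\hat z=(\hat t,\hat\om)\in\Lambda$ and $g\in C^{1,2}([\hat t,T])$ such that $\Psi(\hat z)\ge\sup\Psi-\eps$, the maximum of $\Psi-g$ over $\Lambda_{[\hat t,T]}$ is attained at $\hat z$, and $|\partial_tg|+|Dg|+|D^2g|\le c\eps$ with $c=c(d,T)$.
\end{Lemma}

We shall prove comparison for the following auxiliary notion.

\begin{Definition}
An upper semicontinuous $u\colon\Lambda\to\R$ of polynomial growth is a \textbf{penalized subsolution} if $\Lc\varphi(z)\ge0$ whenever $W$ is an $R$-barrier, $\varphi\in\Sc$, and $u-W-\varphi$ has a local maximum equal to $0$ at a point $z=(t,\om)\in\Lambda$ with $t<T$ and $\|\om\|<R$.
\end{Definition}

\begin{Proposition}\label{P:stab}
Let $G_n$ satisfy \textup{(A1)} with the constants $L,m$, and let $G_n\to G$ uniformly on compact sets. Let $u_n$ be viscosity subsolutions for $G_n$, with $|u_n|\le C\wt^k$, and put
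\[
u(z)=\sup\big\{\limsup_nu_n(z_n)\colon z_n\to z\big\}.
\]
Then $u$ is a penalized subsolution for $G$. If $u_n\to u$ pointwise, then $u$ is also a viscosity subsolution of $\Lc u=0$.
\end{Proposition}
\pf The functional $u$ is upper semicontinuous.

\step{I}{Maxima of $u-W-\varphi$.} Let $W$ be an $R$-barrier and $\varphi\in C^{1,2}([t_*,T[)$. Suppose that $u-W-\varphi$ has a local maximum equal to $0$, relative to $\Lambda_{[t_*,T[}$, at a point $z$ with $\|\om\|<R$. We claim that $\Lc\varphi(z)\ge0$, provided that $t_*=0$ or $u_n\to u$ pointwise.

Adding a gauge to $\varphi$, we may assume that $z$ is the only maximum point in a closed ball $B$ of $\Lambda_{[t_*,T]}$ centered at $z$, on which $t<T$, $\|\om\|<R$ and $\varphi$ is bounded. In either case there are $n_j\to\infty$ and $z_j'\in B$ with $z'_j\to z$ and $u_{n_j}(z_j')\to u(z)$. Each $W_j$ is continuous, so after extracting from $(n_j,z'_j)$ and relabeling we have $W_j(z_j')\le W(z)+1/j$. Let $\Psi_j=u_{n_j}-W_j-\varphi$ on $B$ and $\Psi_j=-\infty$ elsewhere. Then $\liminf_j\sup\Psi_j\ge0$.

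Lemma \ref{L:var} with $\eps=1/j$ provides $z_j\in B$ and $g_j$. The numbers $W_j(z_j)$ are bounded, so $(z_j)$ is relatively compact. At any limit point, $u-W-\varphi$ is at least the upper limit of $\Psi_j(z_j)$ along the corresponding subsequence. Hence $z_j\to z$ and $\Psi_j(z_j)\to0$. For large $j$ we can thus test $u_{n_j}$ at $z_j$ with $\varphi+g_j+W_j$. Since $\Mc W_j(z_j)\le0$, this gives, at $z_j$,
\[
\partial_t(\varphi+g_j)+G_{n_j}\big(z_j,u_{n_j}-W_j,D(\varphi+g_j),D^2(\varphi+g_j)\big)\ge0 .
\]
As $(u_{n_j}-W_j)(z_j)\to\varphi(z)$, the claim follows. The case $t_*=0$ is the first assertion.

\step{II}{Removal of the barrier.} Suppose that $u_n\to u$ pointwise, and let $z,\varphi$ be as in Definition \ref{D:CL}, with $\varphi(z)=u(z)$. Take a gauge $\rho$ at $z$, a number $R>\|\om\|+1$, and an $R$-barrier $W$ finite at $z$. On a fixed small closed ball of $\Lambda_{[t,T]}$ around $z$, the functional $u-\delta W-\varphi-\rho$ attains its maximum at some $z_\delta$, by compactness of the sublevel sets of $W$. The maximum lies between $-\delta W(z)$ and $-\rho(z_\delta)$. Therefore it tends to $0$, and $z_\delta\to z$, as $\delta\to0$. Apply Step I at $z_\delta$, with $t_*=t$ and a vanishing constant added to $\varphi+\rho$, and let $\delta\to0$.\ep

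\begin{Remark}\label{R:chain}{\rm
By Lemma \ref{L:max}, strict subsolutions are viscosity subsolutions. By Proposition \ref{P:stab} (with a larger $L$ if necessary), strong-viscosity subsolutions, which are continuous, are viscosity subsolutions too. Applied to a constant sequence, the proposition shows that viscosity subsolutions are penalized subsolutions.\ep}
\end{Remark}

\subsection{Comparison principle}

Under (A2)(b) we use a small convex change of unknown, a device familiar from equations with quadratic growth \cite{Kob}. Put $h_\kappa(y)=(e^{\kappa y}-1)/\kappa$ for $\kappa>0$, $h_0(y)=y$, and
\[
G^\kappa(z,y,p,X)=\nu\,G\Big(z,h_\kappa^{-1}(y),\frac p\nu,\frac X\nu-\frac{\kappa\,p\otimes p}{\nu^2}\Big),\qquad\nu=1+\kappa y>0 .
\]
By the chain rule, $\partial_t\varphi+G^\kappa(\cdot,\varphi,D\varphi,D^2\varphi)=(1+\kappa\varphi)\,\Lc(h_\kappa^{-1}(\varphi))$.

\begin{Lemma}\label{L:struct}
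Let $K\subset\Lambda$ be compact and $N>0$. Take $\kappa=0$ under \textup{(A2)(a)}, and $0<\kappa\le1/(2N)$ under \textup{(A2)(b)}. There are a constant $C$ independent of $\kappa$ and a modulus $\varpi_\kappa$ such that \eqref{config} implies
\[
G^\kappa(t,\om,y,p,X)-G(t,\om',y,p,Y)\le C\kappa+\varpi_\kappa(\beta\delta^2+\delta).
\]
\end{Lemma}
\pf Only case (b) needs a proof. It suffices to treat one operator $G^{ij}$, with bounds independent of $(i,j)$; we drop the indices. Let $z=(t,\om)$, $z'=(t,\om')$ and $\zeta=\sigma\trans(z)p$. Then
\[
G^\kappa(z,y,p,X)=b(z)\cdot p+\tfrac12\tr(\sigma\sigma\trans(z)X)-\frac\kappa{2\nu}|\zeta|^2+\nu F\big(z,h_\kappa^{-1}(y),\zeta/\nu\big).
\]
Here $|\nu-1|\le N\kappa\le\frac12$ and $|h_\kappa^{-1}(y)-y|\le N^2\kappa$. So the sum of the last two terms is at most
\[
F(z,y,\zeta)+C'\kappa(1+|\zeta|)-\tfrac\kappa3|\zeta|^2\le F(z,y,\zeta)+C\kappa-\tfrac\kappa6|\zeta|^2 .
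\]
The quantity $F(z,y,\zeta)-F(z',y,\zeta)-\frac\kappa6|\zeta|^2$ is negative when $|\zeta|$ exceeds a constant depending on $\kappa,K,N$. For the remaining $\zeta$ it is bounded by a modulus of $\delta$, by equicontinuity on a compact set. Finally, each of
\[
F(z',y,\zeta)-F(z',y,\sigma\trans(z')p),\qquad(b(z)-b(z'))\cdot p,\qquad\tr(\sigma\sigma\trans(z)X)-\tr(\sigma\sigma\trans(z')Y)
\]
is at most $L^2\beta\delta^2$. For the last one, apply \eqref{config} to the columns of $\sigma(z)$ and $\sigma(z')$.\ep

We shall use the parabolic theorem on sums \cite[Theorem 8.3]{CIL}, with time reversed, in the following form. Here $P^{2,+}$ denotes the parabolic superjet and $\bar P^{2,+}$ its closure.

\smallskip
\noindent\emph{Let $f_1,f_2$ be real upper semicontinuous functions on $\R\times\R^d$, let $a,\phi$ be smooth, and let $f_1(t,x_1)+f_2(t,x_2)-\phi(x_1-x_2)-a(t)$ have a local maximum at $(\hat t,\hat x_1,\hat x_2)$. Suppose that, for $(b,p,X)\in P^{2,+}f_i(t,x)$, the number $b$ is bounded below when $f_i(t,x),p,X$ are bounded. If $|D^2\phi|\le\beta$, there are $(b_1,p,X)\in\bar P^{2,+}f_1(\hat t,\hat x_1)$ and $(b_2,-p,-Y)\in\bar P^{2,+}f_2(\hat t,\hat x_2)$ with $p=D\phi(\hat x_1-\hat x_2)$, $b_1+b_2=a'(\hat t)$, $|X|,|Y|\le c\beta$ and $X\xi\cdot\xi-Y\xi'\cdot\xi'\le c\beta|\xi-\xi'|^2$ for all $\xi,\xi'$, where $c=c(d)$.}

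\begin{Theorem}[Comparison principle]\label{T:comp}
Suppose that \textup{(A1)} and \textup{(A2)} hold. Let $u$ be a penalized subsolution and $v$ a penalized supersolution, with $u(T,\cdot)\le v(T,\cdot)$. Then $u\le v$ on $\Lambda$.
\end{Theorem}
\pf Suppose that $(u-v)(z_*)>0$ for some $z_*\in\Lambda$.

\step{I}{Reduction to a compact set.} Take $k$ larger than the growth exponents of $u$ and $v$, and $\delta_0>0$ with $(u-v-2\delta_0\Phi_k)(z_*)>0$. The functionals $u-\delta_0\Phi_k$ and $-v-\delta_0\Phi_k$ are bounded above by some $C_0\ge0$. For $R$ large they are less than $-C_0-4$ on $\{\|\om\|\ge R-1\}$. By Lemma \ref{L:barrier} and scaling, there is an $R$-barrier $W$ such that
\[
\tilde u:=u-\delta_0\Phi_k-W,\qquad u_2:=-v-\delta_0\Phi_k-W
\]
satisfy $m_*:=(\tilde u+u_2)(z_*)>0$. The set $K=\{\max(\tilde u,u_2)\ge-C_0-4\}$ is compact and contained in $\{\|\om\|<R\}$.

Let $\kappa$ be as in Lemma \ref{L:struct} with $N=C_0+4$, and so small that $h_\kappa(C_0)\le C_0+1$ and $h_\kappa(-C_0-4)<-C_0-3$. Put $u_1=h_\kappa(\tilde u)$, $G_1=G^\kappa$ and $G_2=\check G$. Then $u_i\le C_0+1$ and $\{u_i\ge-C_0-3\}\subset K$. Since $W+\delta_0\Phi_k$ is an $R$-barrier,
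\begin{equation}\label{subi}
\partial_t\varphi+G_i(z,\varphi,D\varphi,D^2\varphi)\ge0\quad\text{at }z
\end{equation}
whenever $\varphi\in\Sc$ and $u_i-\varphi$ has a local maximum equal to $0$ at $z\in K$ with $t<T$.

\step{II}{Doubling of variables.} Let $M=\max_\Lambda e^{(L+1)t}(u_1+u_2)\ge m_*$ and $a(t)=Me^{-(L+1)t}$, so that $\max_\Lambda(u_1+u_2-a)=0$. For $\beta\ge3$ and $\eps=\beta^{-2}$ consider
\[
u_1(t,\om_1)+u_2(t,\om_2)-\beta\psi_\eps(t,\om_1-\om_2)-a(t).
\]
Its supremum is at least $-3/\beta\ge-1$. By compactness of $K$ it is attained, at points $\hat z_i=(\hat t,\hat\om_i)\in K$ with $c_i:=u_i(\hat z_i)\ge-C_0-2$. With $\delta=\|\hat\om_1-\hat\om_2\|$ we have
\[
\beta\delta^2-3/\beta\le c_1+c_2-a(\hat t).
\]
Thus $\delta\to0$ as $\beta\to\infty$, and along a subsequence both $\hat z_i$ converge to some $\bar z=(\bar t,\bar\om)\in K$. By upper semicontinuity, the upper limit of the right-hand side is at most $(u_1+u_2-a)(\bar z)\le0$. Consequently
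\begin{equation}\label{limits}
\beta\delta^2\to0,\qquad c_1+c_2\to a(\bar t)=(u_1+u_2)(\bar z).
\end{equation}
We shall prove that
\begin{equation}\label{goal}
a(\bar t)\le C\kappa,\qquad\text{with $C$ independent of $\kappa$.}
\end{equation}
Since $a(\bar t)\ge m_*e^{-(L+1)T}$, this is a contradiction for $\kappa$ zero or small. If $\bar t=T$, then $(\tilde u+u_2)(\bar z)\le0$, so $a(T)\le(h_\kappa(\tilde u)-\tilde u)(\bar z)\le C\kappa$. From now on $\bar t<T$, and we fix $\beta$ with $\hat t<T$.

\step{III}{Reduction to finite dimension.} Let $\hat\xi=\hat\om_1-\hat\om_2$. By continuity of $\hat\xi$ there is $s<\hat t$ (possibly $s<-r$) such that
\[
\sup\big\{|\xi(s')|^2\colon s'\in[-r,T],\ s'\ge s\big\}<2\big(\eps+|\xi(t)|^2\big)
\]
holds at $(t,\xi)=(\hat t,\hat\xi)$, and hence nearby. By Lemma \ref{L:tools}(i), $\psi_\eps(t,\xi)=M_\eps(\xi(t),\|\xi\|_s^2)$ near $(\hat t,\hat\xi)$. Put $\phi(x)=\beta M_\eps(x,\|\hat\xi\|_s^2)$ and $\pi_i(\om)=C_1\|\om-\hat\om_i\|_s$, with $C_1$ large. For $(t,\om_i)$ in small closed balls $B_i\subset\Lambda_{[0,T[}$ centered at $\hat z_i$ we obtain
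\begin{equation}\label{decouple}
\beta\psi_\eps(t,\om_1-\om_2)\le\phi(\om_1(t)-\om_2(t))+\pi_1(\om_1)+\pi_2(\om_2),
\end{equation}
with equality at the centers. Shrink the balls so that $t>(s+\hat t)/2$ and $u_i\le c_i+\frac14$ on $B_i$. Since $\pi_i$ involves only the path up to time $s$, a cutoff in $t$ shows that near $B_i$ it coincides with an element of $\Sc$ whose derivatives vanish there. Take a gauge $\rho_i$ at $\hat z_i$ with $\rho_i\ge2$ outside the ball of half the radius. For $(t,x)\in\R\times\R^d$ define, with $\sup\emptyset=-\infty$,
\[
f_i(t,x)=(c_i-1)\vee\sup\big\{(u_i-\pi_i-\rho_i)(t,\om)\colon(t,\om)\in B_i,\ \om(t)=x\big\}.
\]
As $\{u_i\ge c_i-1\}\subset K$, the function $f_i$ is upper semicontinuous. Where $f_i>c_i-1$ the supremum is attained, and all maximizers lie in $K$ and in the interior of $B_i$.

Let $\hat x_i=\hat\om_i(\hat t)$. Then $f_i(\hat t,\hat x_i)\ge c_i$, and $f_1(t,x_1)+f_2(t,x_2)-\phi(x_1-x_2)-a(t)$ has a local maximum at $(\hat t,\hat x_1,\hat x_2)$. Indeed, where both $f_i>c_i-1$ we use \eqref{decouple} and the maximality of $(\hat z_1,\hat z_2)$, and elsewhere $f_1+f_2\le c_1+c_2-\frac34$. The same argument shows that $f_i(\hat t,\hat x_i)=c_i$ and that $\rho_i$ vanishes at any corresponding maximizer. So this maximizer is $\hat z_i$.

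We claim that if $f_i(t,x)>c_i-1$ and $(b,p,X)\in\bar P^{2,+}f_i(t,x)$, then for some maximizer $z$ in the definition of $f_i(t,x)$
\begin{equation}\label{jet}
b+\partial_t\rho_i(z)+G_i\big(z,u_i(z),p+D\rho_i(z),X+D^2\rho_i(z)\big)\ge0 .
\end{equation}
If the jet comes from a $C^\infty$ function $g$ touching $f_i$ from above, this is \eqref{subi} for $g(t,\om(t))+\pi_i+\rho_i$. Any element of $\bar P^{2,+}f_i(t,x)$ is a limit of such jets at points $(t_n,x_n)\to(t,x)$ with $f_i(t_n,x_n)\to f_i(t,x)$. Along a subsequence, the associated maximizers $z_n\in K$ converge to some $z$, and
\[
u_i(z)\ge\lim_nu_i(z_n)=f_i(t,x)+(\pi_i+\rho_i)(z)\ge u_i(z).
\]
So $z$ is a maximizer, $u_i(z_n)\to u_i(z)$, and \eqref{jet} passes to the limit.

\step{IV}{Conclusion.} Where $f_i>c_i-1$, inequality \eqref{jet} gives the lower bound on $b$ required by the theorem on sums. Points where $f_i=c_i-1$ are minima of $f_i$, so every superjet there has $b=0$. The theorem therefore applies. By Lemma \ref{L:tools}(i), the resulting $p,X,Y$ satisfy \eqref{config} with $c\beta$ in place of $\beta$, for some $c=c(d)$. Adding the inequalities \eqref{jet} at $\hat z_1$ and $\hat z_2$, and using (A1) and Lemma \ref{L:struct}, we find
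\begin{align*}
(L+1)a(\hat t)&\le G^\kappa(\hat z_1,c_1,p,X)-G(\hat z_2,-c_2,p,Y)\\
&\le L|c_1+c_2|+C\kappa+\varpi_\kappa(c\beta\delta^2+\delta).
\end{align*}
Letting $\beta\to\infty$ and using \eqref{limits} gives \eqref{goal}.\ep

Together with Remark \ref{R:chain}, the theorem yields the following.

\begin{Corollary}\label{C:comp}
Under \textup{(A1)} and \textup{(A2)}, every strict, strong-viscosity or viscosity subsolution to \eqref{PPDE} lies below every supersolution in any of these three senses. In particular there is at most one viscosity solution, and any strong-viscosity solution is equal to it.
\end{Corollary}

\section{Existence and density of strict solutions}\label{S:exist}

In Sections \ref{SS:min} and \ref{SS:perron} we assume (A1), (A2), and that $G$ is semilinear or uniformly parabolic. Apart from the latter property, (A2) enters only through the comparison principle. The results thus apply to $(\check G,-H)$ as well.

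\subsection{Smoothing the minimum of two supersolutions}\label{SS:min}

Put $e(t)=e^{(L+1)(T-t)}$, so that $\Mc e=-e\le-1$.

\begin{Lemma}\label{L:min}
Let $v_1,v_2\in\Sc$ and $\eps,\delta>0$. Suppose that $E=\{z\in\Lambda\colon v_2<v_1+\eps\}$ is bounded, that $\Lc v_1\le0$ on $\Lambda$, and that $\Lc v_2\le0$ on $E$. Then there are $v\in\Sc$ and $c\in[0,\delta]$ such that
\[
\Lc v\le0,\qquad v_1\wedge v_2\le v\le v_1\wedge v_2+\delta,\qquad v=v_1+c\,e\quad\text{on }\Lambda\setminus E .
\]
\end{Lemma}
\pf Let $c=\delta/e(0)$. It suffices to find $\tilde v\in\Sc$, equal to $v_1$ near every point of $\Lambda\setminus E$, such that $\Lc\tilde v\le c$ and $-c\le\tilde v-v_1\wedge v_2\le0$ on $E$. By \eqref{LM}, $v=\tilde v+c\,e$ then has the required properties.

\step{I}{A concave interpolation.} Let $\vartheta(s)=(1+\exp\frac s{1-s^2})^{-1}$ on $]-1,1[$, extended by $1$ to the left and by $0$ to the right. This function is smooth, $\vartheta'\le-\vartheta(1-\vartheta)$ and $\vartheta(-s)=1-\vartheta(s)$. Hence $k(s)=-\int_s^\infty\vartheta$ equals $s\wedge0$ for $|s|\ge1$, while $k(s)$ and $k(s)-s$ lie in $[-1,0]$ for $|s|\le1$. For $0<\gamma<\eps/3$ set
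\[
u=v_2-v_1,\qquad q=Du,\qquad Q=D^2u,\qquad\theta=\vartheta(u/\gamma),\qquad\bar v=v_1+\gamma k(u/\gamma).
\]
Then $-\gamma\le\bar v-v_1\wedge v_2\le0$, and $\Lc\bar v\le0$ where $|u|\ge\gamma$. Where $|u|<\gamma$ we have $|\bar v-v_i|\le\gamma$ and
\begin{gather*}
\partial_t\bar v=(1-\theta)\partial_tv_1+\theta\,\partial_tv_2,\qquad D\bar v=Dv_1+\theta q,\\
D^2\bar v\le D^2v_1+\theta Q-\gamma^{-1}\theta(1-\theta)\,q\otimes q .
\end{gather*}
We compare $\Lc\bar v$ with $(1-\theta)\Lc v_1+\theta\Lc v_2\le0$. In the semilinear case this gives
\[
\Lc\bar v\le L\gamma+\theta(1-\theta)\Big(2L|\sigma\trans q|-\frac{|\sigma\trans q|^2}{2\gamma}\Big)\le(L+2L^2)\gamma,
\]
and we take $\tilde v=\bar v$ with $\gamma$ small. In the uniformly parabolic case, let $\lambda$ be the constant associated with $E$, and $N=L\sup_E\wt^2$. The same comparison gives
\begin{equation}\label{zone}
\Lc\bar v\le N\gamma+\theta(1-\theta)\Big[2N(|q|+|Q|)-\frac\lambda\gamma|q|^2\Big]\qquad\text{on }\{|u|<\gamma\}.
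\end{equation}

\step{II}{Correction where the gradients almost agree.} The bracket in \eqref{zone} is not controlled when $q$ is small and $Q$ is not. To remedy this we add a small concave function of $q$. Let $g\colon\R\to[0,1]$ be smooth, with $g=1$ on $]-\infty,\eps/3]$ and $g=0$ on $[\eps/2,\infty[$. For $\tau,\alpha\in\,]0,1]$ put
\[
S=\sqrt{\alpha^2+|q|^2},\qquad\tilde v=\bar v-\tau g(u)S\in\Sc .
\]
On $E$, the quantities $S$, $\partial_tS$ and $DS=Qq/S$ are bounded independently of $\alpha$. Moreover
\[
D^2S=\frac1SQ\Big(I-\frac{q\otimes q}{S^2}\Big)Q+\sum_{i=1}^d\frac{q_i}SD^2q_i .
\]
The first matrix is at least $\alpha^2Q^2/S^3$, and the sum is bounded on $E$ independently of $\alpha$. So there is $C$, independent of $\tau,\alpha,\gamma$, such that on $E$
\[
-C\tau\le\tilde v-\bar v\le0,\qquad\Lc\tilde v\le\Lc\bar v+C\tau-\lambda\tau g(u)\frac{\alpha^2|Q|^2}{S^3}.
\]
Where $|u|\ge\gamma$ this gives $\Lc\tilde v\le C\tau$. Where $|u|<\gamma$ and $|q|<\alpha$, we have $g(u)=1$ and $S^3\le3\alpha^3$, so by \eqref{zone}
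\[
\Lc\tilde v\le C\tau+N\gamma+N\alpha+N|Q|-\frac{\lambda\tau}{3\alpha}|Q|^2\le C\tau+N\gamma+N\alpha+\frac{N^2\alpha}{\lambda\tau}.
\]
Where $|u|<\gamma$ and $|q|\ge\alpha$, the bracket in \eqref{zone} is negative once $\gamma$ is small in terms of $\alpha$, because $q$ and $Q$ are bounded on $E$. There $\Lc\tilde v\le C\tau+N\gamma$. We conclude by choosing first $\tau$, then $\alpha$, and then $\gamma$ small.\ep

\subsection{Approximation by smooth supersolutions}\label{SS:perron}

Let $\Pc$ be the set of $v\in\Sc$ of polynomial growth with $\Lc v\le0$ and $v(T,\cdot)\ge H$. Then $\Phi\in\Pc$, and every $v\in\Pc$ satisfies $v\ge-\Phi$ by Corollary \ref{C:comp}. The subset
\[
\Pc'=\{v+\delta\Phi_{m+1}\colon v\in\Pc,\ \delta>0\}
\]
has the same pointwise infimum as $\Pc$. If $v_1\in\Pc$, $v_1-\Phi$ is bounded above, and $v_2\in\Pc'$, then the set $E$ in Lemma \ref{L:min} is bounded, and that lemma produces an element of $\Pc$.

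The next lemma uses only (A1).

\begin{Lemma}\label{L:term}
For every continuous path $\om_0$ and $\eps>0$ there is $v\in\Sc$ of polynomial growth, with $v(T,\cdot)\ge H$ and $v(T,\om_0)=H(\om_0)+\eps$, such that $\Lc v\le0$ for every operator satisfying \textup{(A1)} with the constants $L,m$.
\end{Lemma}
\pf Take a bump $\chi$ at $(T,\om_0)$ such that $H\le H(\om_0)+\eps$ where $\chi(T,\cdot)\ne0$. Let $v_0=\chi\,(H(\om_0)+\eps)+(1-\chi)\Phi$. By \eqref{Phi}, $\Mc v_0+L\wt^m$ is bounded above by some $C\ge0$. Since $\Mc(e^{L(T-t)}-1)=-L$, the functional $v=v_0+\frac CL(e^{L(T-t)}-1)$ satisfies $\Lc v\le L\wt^m+\Mc v\le0$.\ep

\begin{Proposition}\label{P:perron}
The functional $V=\inf\Pc$ is continuous and $V(T,\cdot)=H$. The corresponding infimum for $(\check G,-H)$ is $-V$.
\end{Proposition}
\pf The functional $V$ is upper semicontinuous, $|V|\le\Phi$, and $V(T,\cdot)=H$ by Lemma \ref{L:term}. We show that it is a penalized subsolution.

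As $\Lambda$ is separable, $V=\inf_jw_j$ for some sequence $w_j\in\Pc'$. Applying Lemma \ref{L:min} $n$ times we obtain $v_n\in\Pc$ with $v_n\le\min(\Phi,w_1,\dots,w_n)+1/n$. In particular, $\limsup v_n(z_n)\le V(z)$ whenever $z_n\to z$, and likewise along subsequences.

Let $W=\lim W_n$ be an $R$-barrier and $\varphi\in\Sc$. Suppose that $V-W-\varphi$ has a local maximum equal to $0$ at $z_0$, with $t_0<T$ and $\|\om_0\|<R$, and that $\Lc\varphi(z_0)<0$. After adding to $\varphi$ a gauge $\rho$ at $z_0$, there are $c_0>0$ and a closed ball $B\subset\Lambda$ centered at $z_0$ on which
\[
t<T,\qquad\|\om\|<R,\qquad\varphi+W\ge V+\rho,\qquad\Lc\varphi\le-c_0 .
\]
Take a bump $\chi$ which vanishes on $\Lambda\setminus B$ and equals $1$ on a smaller open ball $B'$ around $z_0$. Choose $\eps>0$ with $L\eps\le c_0$ and $\rho\ge3\eps$ on $B\setminus B'$.

For some $n$ we have $\varphi+W_n\ge v_n+2\eps$ on $B\setminus B'$. Otherwise there are $z_n\in B\setminus B'$ violating this inequality. Then $W_n(z_n)$ is bounded, so a subsequence converges to a point of $B\setminus B'$. At that point $\varphi+W\le V+2\eps$, which is impossible.

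For such an $n$ let
\[
w=\chi\,(\varphi+W_n-\eps)+(1-\chi)(v_n+\eps).
\]
The set $\{w<v_n+\eps\}$ is contained in $B'$, where $\Lc w\le\Lc\varphi+\Mc W_n+L\eps\le0$. Lemma \ref{L:min}, applied to $v_n$ and $w$ with $\delta=\eps/2$, gives $v\in\Pc$ with $v(z_0)\le w(z_0)+\eps/2\le V(z_0)-\eps/2$. This contradicts the definition of $V$.

By symmetry, the supremum $\underline V$ of all strict subsolutions belonging to $\Sc$ is a penalized supersolution, and $\underline V(T,\cdot)=H$. Theorem \ref{T:comp} gives $V\le\underline V$, and Corollary \ref{C:comp} gives $\underline V\le V$.\ep

As $\Lambda$ is not locally compact, there is no reason for finitely many elements of $\Pc$ to approximate $V$ uniformly. We use infinitely many, and keep each of them out of the minimum until the path visits the region where it is accurate.

\begin{Proposition}\label{P:unif}
For every $\eps>0$ there are $v,w\in C^{1,2}([0,T])$ such that
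\[
\Lc v\le0\le\Lc w,\qquad V-\eps\le w\le V\le v\le V+\eps\qquad\text{on }\Lambda .
\]
\end{Proposition}
\pf By symmetry it suffices to construct $v$, with $(\Gamma+2)\eps$ in place of $\eps$, where $\Gamma=e^{LT}$. By Proposition \ref{P:perron}, the sets $\{v<V+\eps\}$, $v\in\Pc'$, form an open cover of $\Lambda$. Lemma \ref{L:tools}(iv) provides $(p_k)$ and $v_k\in\Pc'$ with $v_k<V+\eps$ on $\Lambda\cap\{p_k\ne0\}$.

\step{I}{Activation.} Let $g\colon\R\to[1,\Gamma+3]$ be smooth, with $g=\Gamma+3$ on $]-\infty,\frac12]$ and $g=1$ on $[1,\infty[$. Define $A_k\in\Sc$ by
\[
A_k(t,\om)=\eps\,e^{L(T-t)}\,g\big(2^kp_k(t,\om)\big)\exp\Big(-\mu_k\int_0^tp_k(s,\om(\cdot\wedge s))\,ds\Big).
\]
The last factor has zero vertical derivatives. The derivatives of $g(2^kp_k)$ vanish outside the bounded set $\{p_k\ge2^{-k-1}\}$. Hence
\[
\Mc A_k\le\big(C_k1_{\{p_k\ge2^{-k-1}\}}-\mu_kp_k\big)A_k,
\]
with $C_k$ independent of $\mu_k$. We take $\mu_k=2^{k+1}C_k$. Then $w_k:=v_k+A_k\in\Pc'$, and every $z=(t,\om)\in\Lambda$ has the following two properties.
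\begin{itemize}
\item[(1)] $w_k(z)<V(z)+(\Gamma+1)\eps$ for some $k$.
\item[(2)] On some neighborhood of $z$, $w_k\ge V+(\Gamma+3)\eps$ for all large $k$.
\end{itemize}
For (1), choose $k$ with $p_k(z)\ge2^{-k}$. For (2), note that the trajectory $\{(s,\om(\cdot\wedge s))\colon0\le s\le t\}$ is compact. So there is $\eta>0$ such that all but finitely many $p_k$ vanish on its $\eta$-neighborhood. That neighborhood contains the trajectory of every point at distance less than $\eta$ from $z$. At such points $A_k\ge(\Gamma+3)\eps$ for all large $k$, and $v_k\ge V$.

\step{II}{Successive minima.} Let $\bar v_0=\Phi$. Define $\bar v_k\in\Pc$ and $c_k\in[0,\eps2^{-k}]$ by applying Lemma \ref{L:min} to $\bar v_{k-1}$ and $w_k$, with the given $\eps$ and $\delta=\eps2^{-k}$. Then
\[
V\le\bar v_k\le\min(\Phi,w_1,\dots,w_k)+\eps .
\]
By (1) and (2), each point of $\Lambda$ has a neighborhood on which, for all $k$ greater than some $k_0$, we have $\bar v_{k-1}\le V+(\Gamma+2)\eps\le w_k-\eps$. On this neighborhood $\bar v_k=\bar v_{k-1}+c_ke$. Therefore $v=\lim\bar v_k$ exists and equals there $\bar v_{k_0}+\big(\sum_{k>k_0}c_k\big)e\in\Pc$. In particular $V\le v\le V+(\Gamma+2)\eps$. By Lemma \ref{L:tools}(v), $v$ extends to an element of $C^{1,2}([0,T])$, and $\Lc v\le0$ by the remark following Lemma \ref{L:max}.\ep

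\subsection{From sub and supersolutions to strict solutions}

The following result needs only (A1). Notice that the subsolution is placed \emph{above} the supersolution.

\begin{Proposition}\label{P:ode}
Let $P,Q\in C^{1,2}([0,T])$ satisfy $P<Q$ and $\Lc P\le0\le\Lc Q$ on $\Lambda$. Then there is $U\in C^{1,2}([0,T])$ with $\Lc U=0$ and $P\le U\le Q$ on $\Lambda$.
\end{Proposition}
\pf For $z\in\Lambda$ and a real number $\theta$ put
\[
f(z,\theta)=-\frac{\Lc\big(P+\theta(Q-P)\big)(z)}{(Q-P)(z)} .
\]
This function is continuous, it is Lipschitz in $\theta$ with a constant depending continuously on $z$, and $f(z,0)\ge0\ge f(z,1)$. By Dugundji's theorem \cite{Dug}, a closed convex subset of a normed space is a retract of it. So there is a retraction $\mathsf r$ of the c\`adl\`ag paths onto the continuous ones, continuous for $\|\cdot\|$. Setting $f(t,\om,\theta)=f(t,(\mathsf r\om)(\cdot\wedge t),\theta)$ extends $f$ to $\hat\Lambda\times\R$ with the same properties.

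For a c\`adl\`ag path $\om$, the map $s\mapsto(s,\om(\cdot\wedge s))\in\hat\Lambda$ is c\`adl\`ag, so its range is relatively compact. Therefore the equation
\[
\theta^\om(t)=\int_0^tf\big(s,\om(\cdot\wedge s),\theta^\om(s)\big)\,ds,\qquad0\le t\le T,
\]
has a unique solution. It takes values in $[0,1]$, because of the signs of $f$ at $0$ and $1$. If $\|\om_n-\om\|\to0$, then $f(s,\om_n(\cdot\wedge s),\theta)\to f(s,\om(\cdot\wedge s),\theta)$ uniformly in $(s,\theta)\in[0,T]\times[0,1]$, by the same compactness. Gronwall's lemma then gives $\theta^{\om_n}\to\theta^\om$ uniformly.

Thus $\Theta(t,\om):=\theta^\om(t)$ is continuous on $\hat\Lambda$. It depends only on the path strictly before time $t$, so its vertical derivatives vanish. Its horizontal derivative is the continuous functional $f(\cdot,\Theta)$. Hence $U=P+\Theta(Q-P)$ belongs to $C^{1,2}([0,T])$, and on $\Lambda$
\[
\Lc U=\Lc\big(P+\theta(Q-P)\big)\big|_{\theta=\Theta}+(Q-P)\,\partial_t\Theta=0 .
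\]
\ep

\subsection{Proof of Theorem \ref{T:main}}\label{SS:proof}

By Corollary \ref{C:comp}, it remains to construct the approximations in (ii) and (iii), which also prove existence.

\step{I}{Semilinear or uniformly parabolic equations.} Take $v,w$ from Proposition \ref{P:unif} and set $P=v-2\eps e^{Lt}$, $Q=w+2\eps e^{Lt}$. Since $\Mc(-e^{Lt})=0$, inequality \eqref{LM} gives $\Lc P\le\Lc v\le0$ and $\Lc Q\ge\Lc w\ge0$. Moreover $Q-P\ge2\eps$. Proposition \ref{P:ode} yields $U\in C^{1,2}([0,T])$ with $\Lc U=0$ and $|U-V|\le2\eps e^{LT}$. As $\eps$ is arbitrary, $V$ is a strong-viscosity solution, with $G_n=G$ in Definition \ref{D:SV}. This proves (ii), and (i) for these equations.

\step{II}{The general case.} The operators $G_n=G+\frac1n\tr X$ are uniformly parabolic. After enlarging $L$ they satisfy (A1) with the same constants as $G$. They also satisfy (A2): in case (a), \eqref{config} implies $X\le Y$; in case (b), we append the columns of $\sqrt{2/n}\,I$ to $\sigma^{ij}$ and let $F^{ij}$ ignore the new variables. By Step I, the equation with data $(G_n,H)$ has a viscosity solution $V_n$, and $|V_n|\le\Phi$.

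Let $\overline u$ be the upper limit of $(V_n)$ defined in Proposition \ref{P:stab}, and $\underline u\le\overline u$ the analogous lower limit. They are a penalized subsolution and a penalized supersolution for $G$. Each functional given by Lemma \ref{L:term} dominates all the $V_n$, so $\overline u(T,\cdot)\le H$. Likewise $\underline u(T,\cdot)\ge H$. Theorem \ref{T:comp} gives $\overline u=\underline u=:\Uc$. Hence $\Uc$ is continuous and $V_n\to\Uc$ uniformly on compact sets. Finally, Step I provides $\Uc_n\in C^{1,2}([0,T])$ solving the equation with operator $G_n$, with $|\Uc_n-V_n|\le1/n$. This proves (iii) and shows that $\Uc$ is a strong-viscosity solution.\ep

\subsection{The semilinear case revisited, and a counterexample}

\begin{Remark}{\rm
For a semilinear equation, Theorem \ref{T:main}(ii) gives an approximating sequence as in \cite[Definition 3.9]{CR19}, read in Dupire's formalism, with $b_n=b$, $\sigma_n=\sigma$, $F_n=F$, and with uniform convergence of $\Uc_n$ and $H_n$. Besides continuity of the data, only the standing Lipschitz and growth conditions of \cite{CR19} are needed. The terminal condition does have to be perturbed, as the heat equation with $H(\om)=\sup\om$ shows \cite[Remark 3.8]{CR19}.\ep}
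\end{Remark}

We conclude by showing that the viscosity term in Theorem \ref{T:main}(iii) cannot be dropped, even for a convex equation with constant coefficients.

\begin{Proposition}
Let $d=1$, $G=|p|$ and $H(\om)=|\om(T)|$, and let $\Uc$ be the strong-viscosity solution. There is a compact set $K\subset\Lambda$ such that $\sup_K|U-\Uc|\ge T/2$ for every strict solution $U$ of $\partial_tU+|DU|=0$, whatever its terminal value.
\end{Proposition}
\pf The functionals $\pm\om(t)+T-t$ are strict subsolutions to \eqref{PPDE}, so $\Uc(0,\cdot)\ge T$. Let $\Gamma$ be the compact convex set of $1$-Lipschitz paths which are constant on $[-r,0]$ and vanish at $T$, and let $K=\{(t,\om(\cdot\wedge t))\colon t\in[0,T],\ \om\in\Gamma\}$. For $\delta>0$ put $a=DU/\sqrt{\delta^2+|DU|^2}$. By Schauder's theorem there is $\om\in\Gamma$ with
\[
\om(t)=-\int_t^Ta(s,\om(\cdot\wedge s))\,ds,\qquad0\le t\le T .
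\]
Along this path the time derivative of $U$ is $-|DU|+a\,DU\ge-\delta$. So $U$ decreases by at most $\delta T$ between times $0$ and $T$, whereas $\Uc$ decreases by at least $T$. Hence $2\sup_K|U-\Uc|\ge(1-\delta)T$, and we let $\delta\to0$.\ep

\section*{Appendix}
\setcounter{subsection}{0}
\renewcommand\thesubsection{\Alph{subsection}}

\subsection{Smooth functionals: proof of Lemma \ref{L:tools}}\label{A:smooth}

\emph{Proof of (i).} Mollifying $\max(3,s)$, we get a smooth function $\zeta\ge\max(3,s)$ with $0\le\zeta'\le1$, $\zeta=3$ on $[0,2]$, and $\zeta(s)=s$ for $s\ge4$. Put
\[
M_\eps(x,B)=A\,\zeta(B/A),\qquad A=\eps+|x|^2 .
\]
With $s=B/A$, the first two derivatives in $A$ are $\zeta(s)-s\zeta'(s)$ and $s^2\zeta''(s)/A$. They are $O(1)$ and $O(1/A)$, which gives the bounds on $D_xM_\eps$ and $D_x^2M_\eps$. The bounds on $\psi_\eps$ follow from $\max(3A,B)\le M_\eps\le3A+B$.

Let $B_-=\sup_{[-r,t[}|\om|^2$. Since $M_\eps$ does not depend on $B$ in the region $B\le2A$, the value of $\psi_\eps(t,\om+x1_{[t,T]})$ is $M_\eps(\om(t)+x,B_-)$. For the same reason $D_x^kM_\eps(\om(t),B_-)=D_x^kM_\eps(\om(t),\|\om\|^2)$. This gives the vertical derivatives. They are unchanged by horizontal extension, and (i) follows.

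We also need the case $\eps=0$, with $M_0(0,B)=B$. The function $M_0$ is smooth away from $(0,0)$, and $|D_x^kM_0|\le c_k(|x|^2+B)^{1-k/2}$ by homogeneity. The same formulas hold for $\psi_0$ at $\om\ne0$. Fix a smooth $g_0\colon\R\to[0,1]$ with $g_0=0$ on $]-\infty,\frac12]$ and $g_0=1$ on $[1,\infty[$. For $a\in[-r,T]$ and $\eta>0$ define
\[
q_{a,\eta}(t,\om)=g_0\big(\eta^{-2}\psi_0(t,\om-\om(\cdot\wedge a))\big).
\]
This functional vanishes near every point with $t\le a$. For $t>a$, the path $\om(\cdot\wedge a)$ is not affected by horizontal or vertical perturbations. Thus $q_{a,\eta}\in\Sc$, its horizontal derivative is zero, and each vertical derivative is bounded uniformly in $a$. Moreover
\begin{equation}\tag{A.1}\label{q}
q_{a,\eta}=0\ \text{ if }\|\om-\om(\cdot\wedge a)\|\le\eta/3,\qquad q_{a,\eta}=1\ \text{ if }\|\om-\om(\cdot\wedge a)\|\ge\eta .
\end{equation}

\smallskip
\noindent\emph{Proof of (ii).} Let $z=(t_0,\om_0)$ and $\eta>0$. Take a smooth path $\gamma$ with $\|\gamma-\om_0\|\le\eta$, and $\tau\in\,]0,\eta]$ such that $\|\gamma(\cdot\wedge t)-\om_0\|\le2\eta$ for $|t-t_0|\le\tau$. The functional $\psi(t,\om)=\psi_{\eta^2}(t,\om-\gamma(\cdot\wedge t))$ belongs to $\Sc$, with $\partial_tD^k\psi=-\gamma'(t)\cdot D^{k+1}\psi$. Indeed, during a short horizontal extension, the argument $B$ can change only within the region $B<2A$. We have $\psi\le39\eta^2$ near $z$. Set $\chi=g_1(t)g_2(\psi/\eta^2)$, where $g_1,g_2$ are smooth with values in $[0,1]$, $g_1=1$ near $t_0$, $g_1=0$ for $|t-t_0|\ge\tau$, $g_2=1$ on $[0,40]$ and $g_2=0$ on $[49,\infty[$. Then $\chi=1$ near $z$, and its support lies within distance $10\eta$ of $z$.

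\smallskip
\noindent\emph{Proof of (iii).} Take bumps $\chi_k$ at $z$ supported in the balls of radius $1/k$. Put $\rho=\sum_kc_k(1-\chi_k)$, with $c_k>0$ so small that the series and all the differentiated series converge uniformly.

\smallskip
\noindent\emph{Proof of (iv).} By (ii) and Lindel\"of's property, there are bumps $\chi_k$ such that each set $\Lambda\cap\{\chi_k\ne0\}$ lies in a member of the cover, and the interiors in $\hat\Lambda$ of the sets $\{\chi_k=1\}$ cover $\Lambda$. Take $p_k=\chi_k\prod_{j<k}(1-\chi_j)$.

\smallskip
\noindent\emph{Proof of (v).} We first construct, for $\eta>0$, a functional $J_\eta\in C^{1,2}([0,T])$ which equals $1$ on $\Lambda$ and vanishes if $\om$ has a jump of size at least $6\eta$. Let $g\colon\R^d\to[0,1]$ be smooth, with $g=1$ for $|x|\le4\eta$ and $g=0$ for $|x|\ge5\eta$. For $s\in\,]-r,T]$ and $\Delta\om(s)=\om(s)-\om(s-)$ put
\[
j_s(t,\om)=g\big(\Delta\om(s)+(1-q_{s,\eta}(t,\om))(\om(t)-\om(s))\big).
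\]
By \eqref{q}, the second term in the argument has norm at most $\eta$. So $j_s=1$ if $|\Delta\om(s)|\le3\eta$, and $j_s=0$ if $|\Delta\om(s)|\ge6\eta$. We check that $j_s\in C^{1,2}([0,T])$.
\begin{itemize}
\item Near a point with $\Delta\om(s)=0$, in particular if $t<s$, it is constant.
\item Near a point with $t>s$, the values $\om(s)$ and $\om(s-)$ are not affected by the perturbations, so the chain rule applies.
\item Near a point with $t=s$ and $\Delta\om(s)\ne0$, all points have time at least $s$. There $j_s=g(\om(t)-\om(s-))$, and $\om(s-)$ is not affected by the perturbations.
\end{itemize}
A c\`adl\`ag path has finitely many jumps larger than $\eta$, and within distance $\eta$ of it only the corresponding $j_s$ can differ from $1$. So $J_\eta=\prod_sj_s$ is locally a finite product, and has the required properties.

Now use (iv) to obtain $(p_k)$ and $\varphi_k\in\Sc$ with $u=\varphi_k$ on $\Lambda\cap\{p_k\ne0\}$. The sum $\sum_kp_kJ_{1/k}\varphi_k$ is locally finite on $\hat\Lambda$: near $\Lambda$ because of the $p_k$, and near a discontinuous path because of the $J_{1/k}$. It thus belongs to $C^{1,2}([0,T])$, and it equals $u$ on $\Lambda$.\ep

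\subsection{Construction of barriers: proof of Lemma \ref{L:barrier}}\label{A:barrier}

Write $\mathrm{osc}_h(\om)=\sup_{|s-s'|\le h}|\om(s)-\om(s')|$, and let $z=(t_0,\om_0)$. It suffices to find, for each $j\ge1$, a number $h_j>0$ and a nonnegative $w_j\in\Sc$ such that
\[
\Mc w_j\le0\ \text{ on }\{\|\om\|\le R\},\qquad w_j(z)\le2^{-j},\qquad w_j\ge j\ \text{ if }\mathrm{osc}_{h_j}(\om)\ge2/j .
\]
Indeed, let $W_n=w_1+\dots+w_n$. If $W_n(t_n,\om_n)\le C$ for all $n$, then $\mathrm{osc}_{h_j}(\om_n)<2/j$ whenever $n\ge j>C$. So $(\om_n)$ is equicontinuous, and the Arzel\`a--Ascoli theorem applies.

Fix $j$, and let $\eta=1/j$, $N=L(1+R)^2$ and $h\in\,]0,1]$. The decreasing function $\ell(s)=(1+e^{2\mu s})^{-1}$ satisfies $\ell'\le-\mu\ell$ on $[0,\infty[$. For $a\in[-r,T]$ put
\[
\varphi_a(t,\om)=\ell\Big(\frac{t-a}h\Big)\big(\sqrt h+q_{a,\eta}(t,\om)\big)^3,
\]
a formula which also makes sense for $t\in[-r,0[$. Since $\sqrt h\le\sqrt h+q_{a,\eta}\le2$, we have $|D\varphi_a|+|D^2\varphi_a|\le c_\eta\varphi_a/h$, and the left-hand side vanishes for $t\le a$. With $\mu=Nc_\eta$, which is independent of $h$ and $a$, it follows that
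\begin{equation}\tag{B.1}\label{phia}
\partial_t\varphi_a+N\big(|D\varphi_a|+|D^2\varphi_a|\big)\le0 .
\end{equation}
Next we stop $\varphi_a$ at an averaged time. Let $\nu_a$ be a smooth probability density supported in $]a+2h,a+3h[$, and
\[
\bar\varphi_a(t,\om)=\int\varphi_a\big(t\wedge\tau,\om(\cdot\wedge\tau)\big)\,\nu_a(\tau)\,d\tau .
\]
The derivatives $\partial_t\bar\varphi_a$ and $D^k\bar\varphi_a$, $k\ge1$, are those of $\varphi_a$ multiplied by $\int_t^\infty\nu_a$. So $\bar\varphi_a$ belongs to $\Sc$ and satisfies \eqref{phia}. Summing over the points $a=-r,-r+h,\dots$ of $[-r,T]$, we set
\[
w=h^{-1/4}e^{L(T-t)}\sum_a\bar\varphi_a .
\]
Then $\Mc w\le0$ on $\{\|\om\|\le R\}$.

For $h$ small, $\mathrm{osc}_{3h}(\om_0)\le\eta/3$. By \eqref{q}, $\bar\varphi_a(z)\le h^{3/2}$ for all $a$, and so $w(z)=O(h^{1/4})$. If instead $\om$ is a path with $\mathrm{osc}_h(\om)\ge2\eta$, then $\sup_{[a,a+2h]}|\om(\cdot\wedge T)-\om(a)|\ge\eta$ for some grid point $a$. By \eqref{q} again, $w(t,\om)\ge h^{-1/4}\ell(3)$. We take $h_j=h$ small enough and $w_j=w$.\ep

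\subsection{A variational principle: proof of Lemma \ref{L:var}}\label{A:var}

The lemma is the one-sided form of the Borwein--Preiss principle used in \cite{Zhou}; we include the argument for completeness. For $z'=(t',\om')\in\Lambda$ and $t\ge t'$ let
\[
\varrho_{z'}(t,\om)=(t-t')^2+\frac{\psi_0(t,\om-\om')^2}{1+\psi_0(t,\om-\om')^2}.
\]
By Appendix \ref{A:smooth}, this functional belongs to $C^{1,2}([t',T])$, and it is bounded together with its derivatives, uniformly in $z'$.

Let $\Psi_0=\Psi$, and choose $z_0$ with $\Psi(z_0)\ge\sup\Psi-\eps$. Given $\Psi_k$ and $z_k=(t_k,\om_k)$, put $\Psi_{k+1}=\Psi_k-\eps2^{-k}\varrho_{z_k}$ on $\Lambda_{[t_k,T]}$ and $\Psi_{k+1}=-\infty$ elsewhere. Since $\Psi_{k+1}(z_k)=\Psi_k(z_k)$, we can choose $z_{k+1}$ with
\[
\Psi_{k+1}(z_{k+1})\ge\max\big(\Psi_k(z_k),\ \sup\Psi_{k+1}-\eps4^{-k-1}\big).
\]
The times $t_k$ are nondecreasing, and $l_k=\Psi_k(z_k)$ increases to a finite limit $l$. For $j>k$,
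\[
l_k\le l_j\le\Psi_{k+1}(z_j)\le l_k+\eps4^{-k}-\eps2^{-k}\varrho_{z_k}(z_j),
\]
so $\varrho_{z_k}(z_j)\le2^{-k}$. Hence $(z_k)$ converges to some $\hat z\in\Lambda$. By upper semicontinuity $\Psi_k(\hat z)\ge l$ for every $k$, while $\sup\Psi_k\to l$. Let $g=\eps\sum_k2^{-k}\varrho_{z_k}$. On $\Lambda_{[\hat t,T]}$ the functional $\Psi-g=\inf_k\Psi_k$ attains its maximum $l$ at $\hat z$, and $\Psi(\hat z)\ge l\ge\sup\Psi-\eps$.\ep

\end{document}
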